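\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{\sc Contractivity and time-dependent stability of Runge--Kutta methods
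up to the von Neumann limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study explicit Runge--Kutta methods for linear systems whose matrices have
positive semi-definite Hermitian part, and ask for estimates that are uniform in
the dimension. We prove that, at every Courant number below the limit set by the
scalar test equation, a fixed number of steps is a contraction. Hence the method is
stable in this whole range for time-dependent coefficients of bounded variation.
Earlier results require either constant coefficients or a smaller Courant number. We
also determine exactly which methods are strongly stable. Both results rest on a
discrete version of the sum-of-squares expansion that links the hypocoercivity index
to short time decay.
\end{abstract}

\centerline{Keywords: Runge--Kutta methods, semi-dissipative systems, strong stability}
\centerline{MSC: 65L20, 65M12, 47A12}

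\section{Introduction}\label{sec:intro}

This paper deals with the stability of Runge--Kutta methods for systems of the form
\begin{equation}\label{ODE}
 x'(t)=-B(t)x(t),\qquad B_H:=\tfrac12(B+B^*)\ge0 .
\end{equation}
Such systems arise from energy stable space discretizations of hyperbolic and kinetic
equations. When the mesh is refined, the dimension and $\|B\|$ grow, while the step
size $\tau$ is chosen to satisfy a Courant condition $\tau\|B\|\le\lambda$. Useful
estimates must therefore hold uniformly for all $B$ that satisfy this condition.

For constant $B$, an explicit method reads $x_{n+1}=F(\tau B)x_n$ with a polynomial
$F(z)=1-z+\cO(z^2)$. Scalar equations show that stability requires $|F|\le1$ on the
half-disc
\[
 \Omega_\lambda:=\{z\in\C:\ \re z\ge0,\ |z|\le\lambda\}.
\]
We call the largest such $\lambda\ge0$ the \emph{von Neumann limit} $\lambda_*$. It
equals $\sqrt3$ for the three-stage methods of order three and about $2.61$ for the
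classical method of order four, see \cite{KS92,Ta25}. The basic question is whether
this scalar condition is also sufficient. It has been approached in two ways.

The first uses functional calculus. Kreiss and Wu \cite{KW93} obtained resolvent
estimates from the half-disc condition. Tadmor \cite{Ta25} proved
\begin{equation}\label{Tadmor}
 \|F(\tau B)^n\|\le1+\sqrt2,\qquad n\in\N,
\end{equation}
whenever $|F|\le1$ on the numerical range of $\tau B$. This reaches $\lambda_*$, but
only for constant $B$. If one freezes the coefficients of a time-dependent problem,
the constant in \eqref{Tadmor} is lost anew on every subinterval. The obstacle is
real: we shall see that, for every explicit method, Tadmor's hypothesis does not
imply stability for Lipschitz coefficients.

The second is the energy method, which aims at
\begin{equation}\label{contr}
 \|F(\tau B)^m\|\le1\qquad\text{for some fixed } m\in\N .
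\end{equation}
This estimate survives freezing. After the work of Levy and Tadmor \cite{LT98}, it
was proved with $m=1$ for order three if $\tau\|B\|\le1$ \cite{Ta02}, and with $m=2$
for order four if $\tau\|B\|$ is small \cite{SS17}. General methods are treated in
\cite{SS19,XZSW19,XMSZ20}, again for sufficiently small $\tau\|B\|$. For $m=1$,
sufficient conditions and necessary conditions are given in \cite{SS19,AAJ24}, but
they do not cover all methods.

Our goal is to close both gaps. The main result, Theorem~\ref{th:main}, shows that
\eqref{contr} holds for \emph{every} explicit method and \emph{every}
$\lambda<\lambda_*$. So $\lambda_*$ is also the stability threshold for the
time-dependent problem \eqref{ODE}. To our knowledge this was open even for the
classical methods of orders three and four. Theorem~\ref{th:strong} gives a finite
test that is necessary and sufficient for \eqref{contr} with $m=1$ at small Courant
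numbers.

In the rest of \S\ref{sec:intro} we fix the terminology and recall the results that
we build on. In \S\ref{sec:index} we attach an index to a stability function and
characterize strong stability. The main result is proved in \S\ref{sec:main}, where we
also discuss its sharpness and its extension to multistep methods. Examples follow in
\S\ref{sec:ex}, and some proofs are collected in Appendix~\ref{app}.

\subsection{Accretive operators and stability functions}

All operators are bounded and act on a complex Hilbert space $\cH$, for instance
$\C^n$. No constant below depends on $\cH$. An operator $Z$ is \emph{accretive} if
$Z_H\ge0$. Equivalently, its numerical range $W(Z):=\{\ip{Zx}{x}:\|x\|=1\}$ lies in
the \emph{closed} half-plane $\C_+:=\{\re z\ge0\}$.

\begin{defi}\label{def:stab}
A \emph{stability function} is a real rational function $F$ with $F(0)=1$ and
$F'(0)<0$. We set $\cS:=\{z\in\C_+:|F(z)|\le1\}$, and write $\cS^\circ$ for the
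interior of $\cS$ \emph{relative to} $\C_+$. We call $F$ \emph{strongly stable} if
there is $\lambda>0$ such that $\|F(Z)\|\le1$ for all accretive matrices $Z$, of any
size, with $\|Z\|\le\lambda$.
\end{defi}

Note that $\cS^\circ$ may contain segments of the imaginary axis. In particular,
$\Omega_\lambda\subset\cS^\circ$ for $\lambda<\lambda_*$. We shall use two results
from operator theory.

\begin{prop}[Crouzeix--Palencia \cite{CP17}]\label{prop:CP}
Let $\Omega\subset\C$ be compact and convex, let $W(Z)\subset\Omega$, and let $f$ be
holomorphic near $\Omega$. Then $\|f(Z)\|\le K\max_\Omega|f|$ with $K:=1+\sqrt2$.
\end{prop}

\begin{prop}[Sz.-Nagy {\cite[Ch.~I]{SF70}}]\label{prop:dil}
For each contraction $T$ on $\cH$ there is a unitary operator $U$ on a Hilbert space
containing $\cH$ such that $T^n=\Pi U^n|_\cH$ for all $n\ge0$. Here $\Pi$ is the
orthogonal projection onto $\cH$.
\end{prop}

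\subsection{Hypocoercivity and sums of squares}

The hypocoercivity index of an accretive matrix $B$ is the least $j$ with
$\sum_{k\le j}(B^*)^kB_HB^k>0$. Achleitner, Arnold and Carlen \cite{AAC23} proved
that it equals $j$ exactly if $1-\|e^{-tB}\|$ is of order $t^{2j+1}$ as $t\to0^+$.
Their key step \cite[Lemma A.2]{AAC23} is to complete squares, one order at a time, in
the energy loss. This leads to
\begin{equation}\label{AAC}
 I-e^{-Z^*}e^{-Z}=2\sum_{j\ge0}c_j\,g_j(Z)^*Z_H\,g_j(Z),\qquad
 c_j:=\frac1{(2j+1)!\binom{2j}{j}},
\end{equation}
where $g_j(z)=z^j+\cO(z^{j+1})$. Since all $c_j$ are positive, the exact flow has a
reserve of dissipation at every value of the index. We shall complete squares in the
same way for a general function $F$. After many steps, this reserve absorbs the
errors of the method.

\section{The index of a stability function and the stability of Runge--Kutta methods}

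\subsection{The index and strong stability}\label{sec:index}

\begin{defi}\label{def:index}
Let $F$ be holomorphic near $0$ with $F(0)=1$, and put $\varphi_0:=(1-F)/(1+F)$. As
long as $\varphi_j(0)=0$ and $\varphi_j'(0)\in\R\setminus\{0\}$, define $a_j,t_j\in\R$
and a holomorphic germ $\varphi_{j+1}$ by
\begin{equation}\label{CF}
 \frac1{\varphi_j(z)}=\frac{a_j}{z}+it_j+\varphi_{j+1}(z),\qquad\varphi_{j+1}(0)\in\R .
\end{equation}
The \emph{index} of $F$ is the first $r\in\N_0\cup\{\infty\}$ for which $\varphi_r$
does not admit this step. We call $F$ \emph{positive} if $r<\infty$,
$a_0,\dots,a_{r-1}>0$, and $\varphi_r(0)>0$.
\end{defi}

The index and positivity are unchanged by a dilation $z\mapsto\kappa z$, $\kappa>0$.
If $F$ is real, then all $t_j$ vanish. If $F$ is rational, then each step removes one
pole of $1/\varphi_j$ and so lowers the degree. Hence the index is finite in this case.

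The recursion \eqref{CF} is the classical Julia--Nevanlinna reduction at a boundary
point, see \cite{ALY11}. Hairer \cite{Ha82} used continued fractions of this type to
describe $A$-stable methods. For us it produces the analogue of \eqref{AAC}.

\begin{lm}\label{lm:sos}
Let $k\in\N_0$ not exceed the index of $F$. Set $u_0:=(1+F)/2$ and, for $j<k$,
\[
 u_{j+1}:=u_j\varphi_j,\qquad g_j(z):=a_0\cdots a_j\,\frac{u_{j+1}(z)}z,\qquad
 d_j:=\frac{2}{(a_0\cdots a_{j-1})^2\,a_j}.
\]
Then $g_j(z)=z^j+\cO(z^{j+1})$ and $u_k(z)=z^k/(a_0\cdots a_{k-1})+\cO(z^{k+1})$. For
small $\|Z\|$,
\begin{equation}\label{sos}
 I-F(Z)^*F(Z)=2\sum_{j<k}d_j\,g_j(Z)^*Z_H\,g_j(Z)
 +4\,u_k(Z)^*\big(\varphi_k(Z)\big)_H\,u_k(Z).
\end{equation}
In particular, for small $y\in\R$,
\begin{equation}\label{axis}
 1-|F(iy)|^2=4\,|u_k(iy)|^2\re\varphi_k(iy).
\end{equation}
The function $e^{-z}$ has infinite index, with $a_j=4j+2$ and $d_j=c_j$.
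\end{lm}

\begin{proof}
The expansions follow from $\varphi_j(z)=z/a_j+\cO(z^2)$. The definitions give
\begin{align}
 1-F(z)\ov{F(w)}&=2u_0(z)\ov{u_0(w)}\,\big(\varphi_0(z)+\ov{\varphi_0(w)}\big),
 \label{k0}\\
 \varphi_j(z)+\ov{\varphi_j(w)}&=\varphi_j(z)\ov{\varphi_j(w)}\,
 \Big(a_j\frac{z+\bar w}{z\bar w}+\varphi_{j+1}(z)+\ov{\varphi_{j+1}(w)}\Big).
 \label{k1}
\end{align}
We insert \eqref{k1} into \eqref{k0} for $j=0,\dots,k-1$. In the resulting identity of
power series we replace $\bar w^iz^l$ by $(Z^*)^iZ^l$. This yields \eqref{sos}, and
$Z=iy$ yields \eqref{axis}.

For $F=e^{-z}$ we have $\varphi_0=\tanh(z/2)$, and \eqref{CF} is Lambert's continued
fraction. Indeed, by induction $\varphi_j$ is odd and solves
$\varphi_j'=\frac12(1-\varphi_j^2)-2j\varphi_j/z$, so that
$\varphi_j'(0)=1/(4j+2)$. Then $a_0\cdots a_{j-1}=(2j)!/j!$, which gives $d_j=c_j$.
\end{proof}

\begin{lm}\label{lm:powers}
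Let $F$ be holomorphic near $0$ with $F(0)=1$, $F'(0)<0$, and
\begin{equation}\label{diss}
 1-|F(iy)|^2=\beta y^{2r}+\cO(y^{2r+1})\qquad\text{for some }\beta>0,\ r\in\N .
\end{equation}
Then $F^m$ is positive, with index $r$, for all sufficiently large $m$.
\end{lm}

\begin{proof}
After a dilation, $F'(0)=-1$. The Taylor coefficients of $F_m(z):=F(z/m)^m$ converge
to those of $e^{-z}$, and each $F_m$ satisfies \eqref{diss} with the same $r$.

Let $j<r$. Suppose that, for large $m$, the germ $\varphi_j$ of $F_m$ is defined and
converges coefficientwise to that of $e^{-z}$. By \eqref{axis},
$\re\varphi_j(iy)=\cO(y^2)$. Since $\varphi_j(0)$ is real, this means $\varphi_j(0)=0$
and $\varphi_j'(0)\in\R$. Moreover $\varphi_j'(0)\to1/(4j+2)$. So step $j$ is possible
for large $m$, with $a_j>0$, and $\varphi_{j+1}$ converges as well. After $r$ steps,
\eqref{axis} and \eqref{diss} give $\varphi_r(0)>0$.
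\end{proof}

\begin{thm}\label{th:strong}
A stability function $F$ of index $r$ is strongly stable if and only if
\begin{equation}\label{crit}
 a_0,\dots,a_{r-1}>0,\qquad\text{and either }\ \varphi_r(0)>0\ \text{ or }\
 \varphi_r\equiv0 .
\end{equation}
In particular, a polynomial stability function is strongly stable if and only if it is
positive.
\end{thm}

\begin{proof}
\underline{Sufficiency:} Under \eqref{crit}, every term on the right of \eqref{sos}
with $k=r$ is positive semi-definite when $Z$ is accretive and $\|Z\|$ is small.

\smallskip\noindent
\underline{Necessity:} We say that a real germ $\varphi$ has property (P) if, for every
$N$, there is $\epsilon_N>0$ such that
\[
 \Big(\frac{\varphi(s_i)+\varphi(s_l)}{s_i+s_l}\Big)_{i,l=1}^N\ge0
 \qquad\text{for all distinct } s_1,\dots,s_N\in(0,\epsilon_N).
\]

First we show that $\varphi_0$ has (P). We equip $\C^N$ with the inner product
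$\ip{e_i}{e_l}:=1/(s_i+s_l)$, familiar from Pick interpolation, and set
$Ze_i:=s_ie_i$. Then $2\re\ip{Zx}{x}=|\sum_ix_i|^2$. So $Z_H\ge0$ has rank one and
trace $\sum_is_i$. In a suitable orthonormal basis $Z$ is triangular with real
diagonal. Using the Frobenius norm, we obtain
\[
 \|Z\|\le\|Z\|_{\rm F}\le\sqrt2\,\|Z_H\|_{\rm F}=\sqrt2\,\textstyle\sum_is_i .
\]
For small nodes, strong stability therefore gives $\|F(Z)\|\le1$. This says that the
matrix with entries $(1-F(s_i)F(s_l))/(s_i+s_l)$ is positive semi-definite. By
\eqref{k0}, $\varphi_0$ has (P).

Now suppose that $\varphi_j$ has (P). Taking $N=1$ gives $\varphi_j(0)\ge0$. Assume
$\varphi_j(0)=0$ and $\varphi_j\not\equiv0$. We take $N+1$ nodes and let one of them
tend to $0$. The limit matrix is positive semi-definite. The row of that node has
diagonal entry $\varphi_j'(0)$, and its other entries are $\varphi_j(s_l)/s_l\ne0$.
Hence $\varphi_j'(0)>0$, so step $j$ is possible and $a_j>0$. By \eqref{k1}, the Schur
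complement of this diagonal entry has the entries
\[
 \varphi_j(s_i)\varphi_j(s_l)\,\frac{\varphi_{j+1}(s_i)+\varphi_{j+1}(s_l)}{s_i+s_l}.
\]
Thus $\varphi_{j+1}$ has (P). By induction all $a_j$ are positive, and the recursion
can only stop with $\varphi_r(0)>0$ or $\varphi_r\equiv0$.

Finally, $\varphi_r\equiv0$ implies $|F(iy)|\equiv1$ by \eqref{axis}. This is
impossible for a non-constant polynomial.
\end{proof}

\begin{remark}
Sun and Shu \cite{SS19} proved strong stability under \eqref{diss} and the definiteness
of a certain leading $r\times r$ matrix in the energy identity. Up to sign, the $d_j$
are the pivots of that matrix. So the new part of Theorem~\ref{th:strong} is the
necessity, which was known for special classes of methods \cite{SS17,SS19,AAJ24}.
A counterpart of Lemma~\ref{lm:powers} for real polynomials underlies the results on
several steps in \cite{XZSW19,XMSZ20}. For energy identities of Pad\'e approximants see
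\cite{SWW22,JSW26}, and for the hypocoercivity index under the $\theta$-methods see
\cite{AE26}.
\end{remark}

\subsection{Contractivity up to the von Neumann limit}\label{sec:main}

The identity \eqref{sos} is useful only for small $\|Z\|$. Our main result removes this
restriction.

\begin{thm}\label{th:main}
Let $F$ be a stability function with $|F(iy)|\not\equiv1$, for instance that of any
explicit Runge--Kutta method. Let $\Omega\subset\cS^\circ$ be compact and convex. Then
there are $m_0\in\N$ and $C>0$, depending only on $F$ and $\Omega$, with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item If $W(Z)\subset\Omega$, then
\[
 \|F(Z)^m\|\le1\qquad\text{for all } m\ge m_0 .
\]
\item Let $W(Z_n)\subset\Omega$ for $0\le n\le N$, let $T_0,\dots,T_{N-1}$ be arbitrary
operators, and set $\delta_n:=\|Z_{n+1}-Z_n\|+\|T_n-F(Z_n)\|$. Then
\begin{equation}\label{prod}
 \|T_{N-1}\cdots T_0\|\le C\exp\Big(C\sum_{n<N}\delta_n\Big).
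\end{equation}
For $N\ge m_0$ the factor in front of the exponential can be omitted.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a): We compare a high power of $F$ with a function that is bounded by $1$ on the
whole half-plane. The difference will be absorbed by the distance of that function from
the unit circle.

\step{Step 1. Contact points.}
Let $\zeta\in\Omega$ with $|F(\zeta)|=1$. Since $\zeta\in\cS^\circ$, the maximum
principle shows that $\zeta\in i\R$. Since $|F(iy)|\not\equiv1$, there are finitely many
such points $\zeta_1,\dots,\zeta_J$. If $J=0$, then (a) follows from
Proposition~\ref{prop:CP}. So let $J\ge1$.

Put $F_j(z):=F(\zeta_j+z)/F(\zeta_j)$. Then $\re\log F_j\le0$ near $0$ in $\C_+$. So the
leading term $bz^k$ of $\log F_j$ has non-positive real part on $\C_+$, which forces
$k=1$ and $b<0$. Moreover $1-|F_j(iy)|^2$ is analytic, non-negative near $0$, and not
identically zero. Hence $F_j$ satisfies the hypotheses of Lemma~\ref{lm:powers} with
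some $r_j\in\N$.

Suppose that a holomorphic function $f$ agrees with a positive power of $F$ up to
$\cO((z-\zeta_j)^{2r_j+1})$. For small $x,y$ we then have
$\log|f(\zeta_j+iy)|\le-cy^{2r_j}$ and $\partial_x\log|f(\zeta_j+x+iy)|\le-c$ with some
$c>0$. After decreasing $c$, this gives
\begin{equation}\label{local}
 |f(z)|\le\exp\big(-c|z-\zeta_j|^{2r_j}\big)\qquad\text{for } z\in\C_+
 \text{ near }\zeta_j .
\end{equation}

\step{Step 2. A comparison function.}
Write $\widehat\C_+:=\C_+\cup\{\infty\}$. Let $m$ be so large that all $F_j^m$ are
positive. Lemma~\ref{lm:trunc} provides rational functions $S_j$ with
\[
 |S_j|<1\ \text{ on }\widehat\C_+\setminus\{\zeta_j\},\qquad
 S_j-F^m=\cO\big((z-\zeta_j)^{2r_j+1}\big).
\]
By Hermite interpolation we choose polynomials $p_j$ in $1/(1+z)$ such that
$p_j-\delta_{ij}=\cO((z-\zeta_i)^{2r_i+1})$ for all $i,j$. For $l\in\N$ we set
\[
 S:=\sum_jp_jS_j^l,\qquad G:=F^{lm}.
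\]
Then $S-G=\cO((z-\zeta_i)^{2r_i+1})$ for each $i$. Near $\zeta_i$ in $\C_+$ we have
$|S|\le|S_i|+C|z-\zeta_i|^{2r_i+1}$, with $C$ independent of $l$. By \eqref{local} for
$S_i$, it follows that $|S|<1$ on a punctured neighborhood of $\zeta_i$ in $\C_+$ that
does not depend on $l$. On the rest of $\widehat\C_+$, $S\to0$ uniformly as
$l\to\infty$. We fix $l$ so large that $|S|<1$ on
$\widehat\C_+\setminus\{\zeta_1,\dots,\zeta_J\}$.

Let $r:=\max_jr_j$ and $w(z):=\min\{1,\min_j|z-\zeta_j|^{2r_j}\}$. By \eqref{local} and
compactness there are $c,C>0$ such that
\begin{equation}\label{SG}
 |S|\le e^{-cw}\ \text{ on }\C_+,\qquad
 |G|\le e^{-cw}\ \text{ and }\ |G-S|\le Cw^{1+\frac1{2r}}\ \text{ on }\Omega .
\end{equation}

\step{Step 3. Absorbing the difference.}
For $k\ge2$ we define
\begin{equation}\label{mu}
 \mu_k(z):=\eta\prod_{j=1}^J
 \Big(\frac{\kappa_j(z-\zeta_j)}{1+\kappa_j(z-\zeta_j)}\Big)^{r_j},\qquad
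 \kappa_j:=k^{1/(2r_j)},\quad\eta:=\sqrt{1-e^{-c}} .
\end{equation}
For $v\in\C_+$ we have $\frac12\min\{1,|v|\}\le|v/(1+v)|\le\min\{1,|v|\}$. For large $k$
the discs $\{\kappa_j|z-\zeta_j|<1\}$ are disjoint. Hence, with $c'>0$ independent of
$k$,
\begin{equation}\label{mu2}
 c'\min\{1,kw\}\le|\mu_k|^2\le\eta^2\min\{1,kw\}\qquad\text{on }\C_+ .
\end{equation}
By concavity, $1-e^{-cs}\ge\eta^2\min\{1,s\}$ for $s\ge0$. So \eqref{SG} and \eqref{mu2}
give
\begin{equation}\label{margin}
 |S^k|+|\mu_k|^2\le1\qquad\text{on } i\R .
\end{equation}

The function $E_k:=(G^k-S^k)/\mu_k^2$ is holomorphic near $\Omega$, since its
singularities at the $\zeta_j$ are removable. On $\Omega$ we have
$|G^k-S^k|\le k|G-S|e^{-ckw/2}$. With $s=kw$, the bounds \eqref{SG} and \eqref{mu2}
yield
\begin{equation}\label{Ek}
 \max_\Omega|E_k|\le\frac C{c'}\,k^{-\frac1{2r}}\,
 \sup_{s\ge0}\Big(s^{\frac1{2r}}\max\{1,s\}\,e^{-cs/2}\Big)\longrightarrow0
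 \qquad(k\to\infty).
\end{equation}
By Proposition~\ref{prop:CP}, for large $k$ we have $\|E_k(Z)\|\le1$ whenever
$W(Z)\subset\Omega$. Now
\[
 F(Z)^{klm}=S(Z)^k+\mu_k(Z)E_k(Z)\mu_k(Z),
\]
and this is a contraction by \eqref{margin} and Lemma~\ref{lm:margin}.

\step{Step 4. All large exponents.}
Consider the set of all $n\in\N$ such that $\|F(Z)^n\|\le1$ whenever $W(Z)\subset\Omega$.
It is closed under addition. It contains $klm$ for all $m\ge m_1$, $l\ge l_1(m)$,
$k\ge k_1(l,m)$, with suitable thresholds. No prime divides all these numbers. Hence the
set contains all large integers.

\medskip
Part (b): If $W(Z)\subset\Omega$, then
$\|(z-Z)^{-1}\|\le1/\operatorname{dist}(z,\Omega)$. Cauchy's formula and the resolvent
identity give $L\ge1$ with $\|F(Z)-F(Z')\|\le L\|Z-Z'\|$ for all such $Z,Z'$. Also
$\|F(Z)\|\le K$.

Consider $m<2m_0$ consecutive indices $n,\dots,n+m-1$, and let $\Delta$ be the sum of the
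corresponding $\delta_j$. For these indices, $\|T_j-F(Z_n)\|\le L\Delta$. Expanding the
product, we find
\[
 \|T_{n+m-1}\cdots T_n-F(Z_n)^m\|\le(K+L\Delta)^m-K^m\le e^{C\Delta}-1,
 \qquad C:=2m_0LK^{2m_0}.
\]
If $m\ge m_0$, part (a) shows that this block has norm at most $e^{C\Delta}$. Every
$N\ge m_0$ is a sum of block lengths in $[m_0,2m_0)$, which proves the claim for such
$N$. For $N<m_0$ we use one block and $\|F(Z_0)^N\|\le K$.
\end{proof}

We apply this to \eqref{ODE}. The stages of step $n$ evaluate $B$ at times that we assume
to lie in $[n\tau,(n+1)\tau]$. By $\Var$ we denote the total variation in the operator
norm.

\begin{cl}\label{cl:time}
Consider a consistent explicit Runge--Kutta method and $0<\lambda<\lambda_*$. There is
$C>0$, depending only on the method and on $\lambda$, with the following property. If
$B(t)$ is accretive and $\tau\|B(t)\|\le\lambda$ for all $t$, then the numerical solution
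of \eqref{ODE} satisfies
\begin{equation}\label{time}
 \|x_N\|\le C\exp\big(C\tau\Var_{[0,N\tau]}B\big)\,\|x_0\|,\qquad N\in\N .
\end{equation}
The same holds if $W(\tau B(t))$ lies in a fixed compact convex set
$\Omega\subset\cS^\circ$. For $\lambda>\lambda_*$ the statement is false.
\end{cl}

\begin{proof}
Put $Z_n:=\tau B(n\tau)$. The one-step map $T_n$ is a fixed non-commutative polynomial in
the stage values of $\tau B$, and these have norm at most $2\max_\Omega|z|$. It equals
$F(Z_n)$ when all stage values are replaced by $Z_n$. Hence
$\delta_n\le C\tau\Var_{[n\tau,(n+1)\tau]}B$, and Theorem~\ref{th:main}(b) applies. For
$\lambda>\lambda_*$, take a constant scalar $\tau B\in\Omega_\lambda$ with
$|F(\tau B)|>1$.
\end{proof}

\begin{remark}
For a first order equation with coefficients that are Lipschitz in time, both $\|B\|$ and
$\|B'\|$ are of order $1/\Delta x$. At a fixed ratio $\tau/\Delta x$, \eqref{time} then
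reads $\|x_N\|\le Ce^{CN\tau}\|x_0\|$, uniformly in the mesh. Bounded lower order terms
of any sign are allowed too, since they only add $\cO(\tau)$ to $\delta_n$.
\end{remark}

Tadmor's bound \eqref{Tadmor} needs only $\Omega\subset\cS$. The next result, proved in
Appendix~\ref{app}, shows that $\cS^\circ$ cannot be replaced by $\cS$ in
Theorem~\ref{th:main} or Corollary~\ref{cl:time}, for any explicit method.

\begin{prop}\label{prop:sharp}
For each consistent explicit Runge--Kutta method there are $r\in\N$, $c,C>0$, and a compact
convex set $\Omega\subset\cS$, on which $|F|<1$ except at one point $\zeta$, with the
following property. For all small $\tau$ there is a smooth family of $2\times2$ matrices
$B(t)$ with
\[
 W(\tau B(t))\subset\Omega,\qquad\tau\|B'(t)\|\le C,
\]
whose numerical propagator over $\lfloor1/\tau\rfloor$ steps has norm at least
$\exp(c\,\tau^{-1/(2r+1)})$. One can always take $r=1$. If $\lambda_*=0$, there is also
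such an example with $\zeta=0$.
\end{prop}

\begin{remark}
We make no claim about the half-disc of radius exactly $\lambda_*$. We also have not
estimated $m_0$. Example~\ref{ex:three} shows that it cannot be bounded in terms of the
number of stages.
\end{remark}

Finally we turn to multistep and general linear methods. For constant $B$ they read
$X_{n+1}=M(\tau B)X_n$ on $\cH^\ell$, where $M$ is an $\ell\times\ell$ matrix of rational
functions. The following extension is proved in Appendix~\ref{app}.

\begin{thm}\label{th:multi}
Let $\Omega\subset\C_+$ be compact and convex with $0\in\Omega$, and let $M$ have no poles
in $\Omega$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $M(z)$ has spectral radius less than $1$ for $z\in\Omega\setminus\{0\}$;
\item $1$ is an algebraically simple eigenvalue of $M(0)$, and all other eigenvalues have
modulus less than $1$;
\item the eigenvalue branch $F$ with $F(0)=1$ satisfies $F'(0)<0$ and \eqref{diss}.
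\end{enumerate}
Then \eqref{prod} holds for operators $T_n$ on $\cH^\ell$, with
$\delta_n:=\|Z_{n+1}-Z_n\|+\|T_n-M(Z_n)\|$ and with $C$ depending only on $M$ and $\Omega$.
\end{thm}

\subsection{Illustration: the number of steps at small Courant numbers}\label{sec:ex}

For methods of even order, the constants $c_j$ of \eqref{AAC} determine exactly how many
steps are needed.

\begin{cl}\label{cl:even}
Let $q\in\N$, and let $F$ be a stability function with
$F(z)=e^{-z}+\gamma z^{2q+1}+\cO(z^{2q+2})$ that satisfies \eqref{diss} with $r=q+1$. Then
$F^m$ is strongly stable if and only if
\[
 c_q\,m^{2q}>(-1)^q\gamma .
\]
\end{cl}

\begin{proof}
We have $F(z/m)^m=e^{-z}+\gamma_mz^{2q+1}+\cO(z^{2q+2})$ with $\gamma_m:=\gamma m^{-2q}$.
Let $\varphi_j$ belong to this function and $\varphi_j^e$ to $e^{-z}$. As long as their
coefficients $a_j$ agree, \eqref{CF} gives
$\varphi_{j+1}-\varphi^e_{j+1}=-(\varphi_j-\varphi_j^e)/(\varphi_j\varphi_j^e)$. By
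induction, $a_j=4j+2$ for $j<q$, and for $j\le q$,
\[
 \varphi_j-\varphi_j^e=\tfrac12(-1)^{j+1}\gamma_m(a_0\cdots a_{j-1})^2z^{2(q-j)+1}
 +\cO(z^{2(q-j)+2}).
\]
Hence $\varphi_q(0)=0$ and $2\varphi_q'(0)/(a_0\cdots a_{q-1})^2=c_q-(-1)^q\gamma_m$. Also
$\varphi_q\not\equiv0$ by \eqref{axis}. If $c_q\le(-1)^q\gamma_m$, then \eqref{crit} fails.
Otherwise $a_q>0$, and \eqref{axis} and \eqref{diss} give $\varphi_{q+1}(0)>0$.
\end{proof}

\begin{ex}
Consider the methods with $p$ stages and order $p\in4\N$, so that
$F(z)=\sum_{j\le p}(-z)^j/j!$. Then
\[
 \log F(z)=-z+\frac{z^{p+1}}{(p+1)!}+\frac{p+1}{(p+2)!}\,z^{p+2}+\cO(z^{p+3}).
\]
Corollary~\ref{cl:even} applies with $q=p/2$ and $\gamma=1/(p+1)!$, and its condition
becomes $m^p>\binom p{p/2}$. This fails for $m=1$, as first shown in \cite{AAJ24}. It holds
for all $m\ge2$. So the two-step property, found in \cite{SS17} for $p=4$ and checked for
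further individual orders in \cite{XZSW19}, holds for every $p\in4\N$.
\end{ex}

\begin{ex}\label{ex:three}
Three-stage methods of order at least two have $F(z)=1-z+\frac12z^2-\alpha z^3$, and
\[
 1-|F(iy)|^2=(2\alpha-\tfrac14)y^4-\alpha^2y^6 .
\]
For $\alpha>\frac18$, Corollary~\ref{cl:even} shows that $F^m$ is strongly stable exactly
if $m^2>12\alpha-2$. Thus arbitrarily many steps may be needed. The value $\alpha=\frac14$
belongs to the twice iterated Crank--Nicolson scheme. It is a borderline case, in which
the leading matrix of \cite{SS19} is semi-definite and singular. Here
$\varphi_1(z)=-z^2/(4-2z+z^2)$, so this scheme is not strongly stable.
\end{ex}

\appendix
\section{Auxiliary results and remaining proofs}\label{app}

The proof of Theorem~\ref{th:main} used the following two lemmas.

\begin{lm}\label{lm:trunc}
Let $F$ be positive with index $r$. Then there is a rational function $S$ with $|S|<1$ on
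$\widehat\C_+\setminus\{0\}$ and $S-F=\cO(z^{2r+1})$.
\end{lm}

\begin{proof}
We truncate \eqref{CF}. Let $\psi_r$ be the constant $\varphi_r(0)>0$, and set
\[
 \psi_j:=\Big(\frac{a_j}z+it_j+\psi_{j+1}\Big)^{-1}\quad(j<r),\qquad
 S:=\frac{1-\psi_0}{1+\psi_0}.
\]
On $\widehat\C_+\setminus\{0\}$ we have $\re(a_j/z)\ge0$. By downward induction, each
$\psi_j$ is finite there and has positive real part. Hence $|S|<1$ there. Moreover
$\psi_r-\varphi_r=\cO(z)$, and for $j<r$,
\[
 \psi_j-\varphi_j=-\psi_j\varphi_j\,(\psi_{j+1}-\varphi_{j+1}),\qquad
 \psi_j\varphi_j=\cO(z^2).
\]
Thus $\psi_0-\varphi_0=\cO(z^{2r+1})$.
\end{proof}

\begin{lm}\label{lm:margin}
Let $g,\mu$ be rational functions without poles in $\widehat\C_+$ such that
$|g|+|\mu|^2\le1$ on $i\R$. Let $Z$ be accretive, let $\ell\in\N$, and put
$D:=\diag(\mu(Z),I,\dots,I)$ on $\cH^\ell$. Then, for every contraction $E$ on $\cH^\ell$,
\[
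 \big\|\diag(g(Z),0,\dots,0)+DED\big\|\le1 .
\]
\end{lm}

\begin{proof}
The map $\chi(z):=(1-z)/(1+z)$ is its own inverse, and it exchanges $\widehat\C_+$ with the
closed unit disc. The operator $\chi(Z)$ is a contraction. Let $U$ be its unitary dilation
from Proposition~\ref{prop:dil}, and put $\tilde g:=g\circ\chi$, $\tilde\mu:=\mu\circ\chi$.
The Taylor series of these functions converge absolutely on the closed unit disc. So
$g(Z)=\Pi\tilde g(U)|_\cH$ and $\mu(Z)=\Pi\tilde\mu(U)|_\cH$.

For $x=(x_1,\dots,x_\ell)\in\cH^\ell$ let $\nu(x):=\|\,|\tilde g|^{1/2}(U)x_1\|$. Since
$\tilde\mu(U)$ is normal, both $\|\mu(Z)x_1\|$ and $\|\mu(Z)^*x_1\|$ are at most
$\|\tilde\mu(U)x_1\|$. The spectral theorem now gives
\[
 \nu(x)^2+\|Dx\|^2\le\|x\|^2,\qquad\nu(y)^2+\|D^*y\|^2\le\|y\|^2,\qquad
 |\ip{g(Z)x_1}{y_1}|\le\nu(x)\nu(y).
\]
By the Cauchy--Schwarz inequality in $\R^2$,
\[
 |\ip{g(Z)x_1}{y_1}+\ip{EDx}{D^*y}|\le\nu(x)\nu(y)+\|Dx\|\,\|D^*y\|\le\|x\|\,\|y\|.
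 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The idea is to use a matrix of hypocoercivity index one, and to rotate it so that the
solution stays close to the kernel of its Hermitian part.

\step{Step 1. The point $\zeta$.}
We look for $\zeta$ and $\omega$ with $|F(\zeta)|=|\omega|=1$ such that
$f(z):=\log\big(F(\zeta+\omega z)/F(\zeta)\big)$ satisfies
\begin{equation}\label{convex}
 a:=f'(0)>0,\qquad\re f(iy)=\gamma y^{2r}+\cO(y^{2r+1})\quad\text{with }\gamma>0 .
\end{equation}
The set $\{z\in\C:|F(z)|\le1\}$ is compact and contains a positive number. Let $\zeta$ be a
point of this set farthest from $-R$. For large $R>0$ we have $\re\zeta>0$. Let
$\varrho:=|\zeta+R|$ and $\omega:=(\zeta+R)/\varrho$. For small $z$ we then have
$\re f(z)\ge0$ whenever $|z+\varrho|\ge\varrho$, and in particular on $\C_+$. As in Step~1
of the proof of Theorem~\ref{th:main}, this forces $a>0$. Evaluating $f$ on the circle
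$|z+\varrho|=\varrho$ gives $\re f(iy)\ge ay^2/(2\varrho)+\cO(y^3)$. So \eqref{convex} holds
with $r=1$.

If $\lambda_*=0$, the lowest coefficient of the even polynomial $|F(iy)|^2-1$ is positive.
Otherwise the argument for \eqref{local} would give $\lambda_*>0$. In this case
\eqref{convex} also holds for $\zeta=0$, $\omega=-1$ and some $r$.

\step{Step 2. The set $\Omega$.}
Let $b:=4\gamma/a$ and
\[
 \Omega':=\{x+iy:\ x\le-\tfrac b2y^{2r},\ |x+iy|\le\epsilon\},\qquad
 \Omega:=\zeta+\omega\Omega'.
\]
These sets are compact and convex. For small $\epsilon$ we have $\Omega\subset\C_+$, and
$\re f\le\frac54\gamma y^{2r}+\frac34ax\le\frac18ax$ on $\Omega'$. So $|F|<1$ on
$\Omega\setminus\{\zeta\}$.

\step{Step 3. The matrices.}
Let $h:=\tau^{1/(2r+1)}$ and
\[
 \sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Y:=ih\sigma_3-bh^{2r}(I-\sigma_1).
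\]
For a unit vector $v$, the numbers $s_j:=\ip{\sigma_jv}{v}$ satisfy $s_1^2+s_3^2\le1$. So
$s_3^{2r}\le2(1-s_1)$, and $W(Y)\subset\Omega'$ for small $h$. We put
\[
 \Theta:=\diag\big(\im f(ih),\im f(-ih)\big)=\cO(h),\qquad
 \tau B(t):=e^{it\Theta/\tau}(\zeta+\omega Y)e^{-it\Theta/\tau}.
\]
Then $W(\tau B(t))\subset\Omega$. Since $\Theta$ commutes with $\sigma_3$, we have
$\tau\|B'(t)\|=\|[\Theta,Y]\|/\tau=\cO(1)$.

The one-step maps satisfy $T_n=e^{in\Theta}T_0e^{-in\Theta}$. Hence
$T_{N-1}\cdots T_0=e^{iN\Theta}(e^{-i\Theta}T_0)^N$. Moreover
$T_0=F(\zeta+\omega Y)+\cO(\tau)$, so by \eqref{convex},
\begin{align*}
 T_0/F(\zeta)&=e^{f(ih\sigma_3)}-abh^{2r}(I-\sigma_1)+\cO(h^{2r+1})\\
 &=e^{i\Theta}\Big(I+h^{2r}\big[\gamma I-ab(I-\sigma_1)+\cO(h)\big]\Big).
\end{align*}
The matrix $\gamma I-ab(I-\sigma_1)$ has the eigenvalue $\gamma$. So $e^{-i\Theta}T_0$ has
spectral radius at least $1+\gamma h^{2r}/2$ for small $h$. With
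$N=\lfloor h^{-2r-1}\rfloor$ this gives the lower bound $e^{c/h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
By (ii) there is an invertible holomorphic matrix function $P_0$ near $0$ with
$P_0MP_0^{-1}=\diag(F,M_1)$, where $M_1$ has spectral radius less than $1$. Let $p$ be the
Taylor polynomial of degree $2r$ of $\log(P_0(z)P_0(0)^{-1})$. Then $P:=e^{p}P_0(0)$ is
entire and everywhere invertible, and $PP_0^{-1}=I+\cO(z^{2r+1})$. Put
$\widetilde M:=PMP^{-1}$.

By Lemma~\ref{lm:powers} we can fix $m$ such that $G:=F^m$ is positive. Let $S$ be the
function that Lemma~\ref{lm:trunc} assigns to $G$. We define $w$ and $\mu_k$ as in the proof
of Theorem~\ref{th:main}, with the single contact point $0$. Then \eqref{mu2} and
\eqref{margin} hold. Let $D_k:=\diag(\mu_k,1,\dots,1)$ and
\[
 E_k:=D_k^{-1}\big(\widetilde M^{km}-\diag(S^k,0)\big)D_k^{-1}.
\]

On a small disc $|z|\le\epsilon$ we have $\|M_1^{km}\|\le C\vartheta^k$ with $\vartheta<1$,
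and
\[
 \widetilde M^{km}=\diag(G^k,M_1^{km})+\cO\big(|z|^{2r+1}(|G|^k+\vartheta^k)\big)
\]
uniformly in $k$. In particular $E_k$ is holomorphic at $0$. On the part of $\Omega$ in this
disc, \eqref{local} gives, with some $c>0$,
\[
 \|E_k\|\le C\vartheta^k+C|\mu_k|^{-2}\,k|z|^{2r+1}e^{-ck|z|^{2r}}.
\]
This tends to $0$ uniformly, as in \eqref{Ek}. On the rest of $\Omega$, the functions
$\widetilde M^{km}$ and $S^k$ tend to $0$ uniformly by (i) and compactness, while $D_k^{-1}$
stays bounded. We apply Proposition~\ref{prop:CP} to each entry of $E_k$, and then
Lemma~\ref{lm:margin}. For a fixed large $k$ this gives $\|\widetilde M(Z)^{km}\|\le1$
whenever $W(Z)\subset\Omega$.

The maps $Z\mapsto P(Z)^{\pm1}$ and $Z\mapsto M(Z)$ are bounded and Lipschitz on this class
of operators. Hence $\widetilde T_n:=P(Z_{n+1})T_nP(Z_n)^{-1}$ satisfies
$\|\widetilde T_n-\widetilde M(Z_n)\|\le C\delta_n$. We estimate the product of the
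$\widetilde T_n$ as in the proof of Theorem~\ref{th:main}(b), using blocks of length $km$
and one shorter block. Since this product equals $P(Z_N)T_{N-1}\cdots T_0P(Z_0)^{-1}$, the
bound \eqref{prod} follows.
\end{proof}

\end{document}
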